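\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\hc{\hat{c}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{On Sigma Functions for Quasi-Homogeneous Threefolds\\ and Pairs of Dynkin Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sigma functions are constructed for the intermediate Jacobians of a class of affine hypersurfaces which contains the $(n,s)$-curves and infinitely many families of threefolds. Their Taylor coefficients are polynomials in the coefficients of the defining equation. When the leading part of the equation is a sum of two simple singularities, the first term is proved to be a non-zero polynomial of explicit weight, independent of the parameters. The proof also gives a hypergeometric product formula for a theta series of the tensor product of two root lattices.
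\end{abstract}

\section{Introduction}

A sigma function differs from a theta function in that its Taylor series can be read from an algebraic equation. After Weierstrass, Klein \cite{K} showed this for hyperelliptic curves. Buchstaber, Enolski and Leykin \cite{BEL} introduced the $(n,s)$-curves $y^n=x^s+\cdots$ and found the connection of their sigma functions with Schur functions. Nakayashiki \cite{N1} proved that the Taylor coefficients are homogeneous polynomials in the coefficients of the curve, and that the first term is a Schur function of weight $(n^2-1)(s^2-1)/24$. The theory has since been related to the KP-hierarchy \cite{N2}, and extended to telescopic curves \cite{A} and to arbitrary curves \cite{KS,N3,KMP}. These works concern Jacobians. Their tools, such as the prime form, Riemann's singularity theorem and the Sato Grassmannian, require a curve.

The aim of this paper is to obtain such results for intermediate Jacobians, where these tools are not available. We start from the formula in genus one,
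\begin{equation}\label{genus1}
\sigma(u)=\mathrm{const}\cdot\Delta^{-1/8}\,\omega_1^{-1/2}
\exp\Bigl(\frac{\eta_1u^2}{2\omega_1}\Bigr)\,
\theta_{11}\Bigl(\frac{u}{\omega_1},\tau\Bigr).
\end{equation}
Here $\Delta$ is the discriminant, and $\omega_1,\eta_1$ are full periods. Two properties of the right hand side are not visible in the formula. It is holomorphic across $\Delta=0$, and it does not vanish identically at the cuspidal cubic, where it becomes $u$. We extend both.

Let $f$ be a polynomial in $2m$ variables with an isolated critical point, quasi-homogeneous of degree one for weights $q_i$, and put $\hc=\sum(1-2q_i)$. We call $f$ \emph{admissible} if $\hc<2$ and the Jacobian ring of $f$ has no element of degree $\hc/2$. For threefolds ($m=2$) this says that the singularity is rational and that its link is a rational homology sphere. The degrees in the Jacobian ring are then $\hc/2\pm w_j$, $1\le j\le g$, with $w_j>0$. For an $(n,s)$-curve the numbers $nsw_j$ are the gaps at infinity. Set
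\begin{equation}\label{kappa}
\kappa=\frac g4-\frac12\sum_{j=1}^g w_j .
\end{equation}
Add to $f$ all monomials of degree less than one, with coefficients $\lambda$. The periods of the resulting hypersurface define a polarized abelian variety of dimension $g$. To simplify the statements, suppose for the moment that the polarization is principal. We prove the following.

\medskip\noindent
(I) For every admissible $f$, the analogue of (\ref{genus1}) is an entire function of $(u,\lambda)$. Giving $u_j$ the weight $w_j$, we have
$$
\sigma(u;\lambda)=S_f(u)+\sum_{|k|>\kappa}a_k(\lambda)u^k,
\qquad |k|=\sum_j w_jk_j .
$$
Here $S_f$ has weight $\kappa$, and $a_k$ is a homogeneous polynomial of degree $|k|-\kappa$ (Theorem \ref{th1}).

\medskip\noindent
(II) The polynomial $S_f$ is non-zero for every admissible sum of two simple singularities, and for all but finitely many admissible $x_1^{n_1}+x_2^{n_2}+x_3^{n_3}+x_4^{n_4}$ (Theorem \ref{th2}, Corollary \ref{cor2}).

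\medskip
Statement (II) is a singularity theorem of Riemann's type: on every non-singular member of the family, the theta divisor has weighted multiplicity exactly $\kappa$ at the origin. The $(n,s)$-curves are the case of the pair of Dynkin diagrams $(A_{n-1},A_{s-1})$. Other pairs give threefolds such as $x_1^3+x_2^4+x_3^3+x_4^5+\cdots=0$, which belongs to $(E_6,E_8)$.

The proof of (I) is a local analysis at nodal fibres. It does not show that $S_f\ne0$, and for (II) a global argument is needed. At $f=1$ the vanishing order of the theta function is controlled by a theta series $\Theta(z_1,\dots,z_g)$ of the Milnor lattice. We let each $z_j$ run over a hyperbolic triangle whose angles are determined by a pair of Coxeter exponents. The estimate (I) at two vertices then accounts for all the zeros which $\Theta$ can have, so it must be sharp. The same argument gives an identity (Theorem \ref{th3})
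$$
\Theta=(1-x)^\kappa\prod_{e/h+e'/h'<1}{}_2F_1\Bigl(\frac eh,\frac{e'}{h'};1;x\Bigr),
$$
where $h,h'$ are the two Coxeter numbers and $e,e'$ run over the exponents. It is of the same kind as Jacobi's formula for $\theta_3^2$ and its cubic analogue \cite{BB}.

Some ingredients come from earlier work. For $(n,s)$-curves the normalization (\ref{genus1}) is studied through heat equations in \cite{BL,EGOY}. The same expression is the blow-up function of Donaldson--Witten theory \cite{FS,MM,EGM}, where polynomiality is expected on physical grounds. Our threefolds occur in physics as Seiberg--Witten geometries \cite{SV,CNV}. The simultaneous use of several triangle maps is taken from the modular embeddings of Cohen and Wolfart \cite{CW}, and the count of zeros is a valence formula like those of M\"oller and Zagier \cite{MZ}.

The paper is arranged as follows. Section 2 collects facts on theta functions. In section 3 we study the periods of admissible hypersurfaces and construct a polynomial symplectic basis of cohomology. The sigma function is defined and (I) is proved in section 4. Section 5 contains the proof of (II), the product formula and examples. In section 6 we state what remains open.

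\section{Preliminaries}

\subsection{Theta Functions}\label{sec-theta}

We refer to \cite{BiL}, Chapters 3 and 8. Let $\Lambda$ be a lattice of rank $2g$ with a non-degenerate integral skew form $E$, and let $D=\sqrt{\det E}$. A semi-character is a map $\chi:\Lambda\to U(1)$ such that
$$
\chi(\gamma+\gamma')=(-1)^{E(\gamma,\gamma')}\chi(\gamma)\chi(\gamma').
$$
Let $\omega,\eta:\Lambda\otimes\R\to\C^g$ be $\R$-linear maps with $\omega$ bijective. Suppose that $E(\gamma,\gamma')=\im H(\omega(\gamma'),\omega(\gamma))$ for a positive Hermitian form $H$, linear in its first argument, and that
\begin{equation}\label{legendre}
{}^t\eta(\gamma)\omega(\gamma')-{}^t\eta(\gamma')\omega(\gamma)=2\pi iE(\gamma,\gamma').
\end{equation}
We consider entire functions satisfying
\begin{equation}\label{quasi}
\sigma(u+\omega(\gamma))=\chi(\gamma)
\exp\bigl({}^t\eta(\gamma)(u+\tfrac12\omega(\gamma))\bigr)\sigma(u),
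\qquad\gamma\in\Lambda .
\end{equation}
The form $Q(u,\omega(\gamma))={}^t\eta(\gamma)u-\pi H(u,\omega(\gamma))$ is symmetric by (\ref{legendre}), and hence $\C$-bilinear. Identify $\Lambda$ with $\omega(\Lambda)$. Multiplication by $e^{-Q(u,u)/2}$ turns (\ref{quasi}) into
\begin{equation}\label{canon}
\vartheta(u+\gamma)=J(\gamma,u)\vartheta(u),\qquad
J(\gamma,u)=\chi(\gamma)e^{\pi H(u,\gamma)+\frac\pi2H(\gamma,\gamma)} .
\end{equation}
The solutions form a space of dimension $D$.

Suppose that $D=1$, and take a symplectic basis with $E(\fa_j,\fb_l)=\delta_{jl}$. Let $\omega_1,\omega_2,\eta_1,\eta_2$ be the matrices with columns $\omega(\fa_j),\omega(\fb_j),\eta(\fa_j),\eta(\fb_j)$. Then $\tau=\omega_1^{-1}\omega_2$ is symmetric, $\im\tau>0$, and (\ref{legendre}) gives
\begin{equation}\label{inverse}
{}^t\omega_1(\eta_1\tau-\eta_2)=2\pi iI_g .
\end{equation}
Write $\chi(\fa_j)=e^{2\pi i\delta'_j}$, $\chi(\fb_j)=e^{-2\pi i\delta''_j}$ and
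$$
\theta[\delta](z,\tau)=\sum_{n\in\Z^g+\delta'}
\exp\bigl(\pi i\,{}^tn\tau n+2\pi i\,{}^tn(z+\delta'')\bigr).
$$
A non-zero solution of (\ref{quasi}) is
\begin{equation}\label{pre}
\tilde\sigma(u)=(\det\omega_1)^{-1/2}
\exp\bigl(\tfrac12{}^tu\,\eta_1\omega_1^{-1}u\bigr)\,
\theta[\delta](\omega_1^{-1}u,\tau).
\end{equation}
By the theta transformation formula (\cite{BiL}, Theorem 8.6.1), a change of symplectic basis multiplies $\tilde\sigma$ by a constant which does not vary with $u$, $\omega$ or $\eta$.

\subsection{Kernel Function}

For any $D$, the Poincar\'e series
$$
K(u,y)=\sum_{\gamma\in\Lambda}J(\gamma,u)^{-1}e^{\pi H(u+\gamma,y)}
$$
is entire in $(u,\bar y)$ and satisfies (\ref{canon}) in $u$. Let $K_{kk}$ be the coefficient of $u^k\bar y^k$ in it.

\begin{lemma}\label{kernel}
(i) If $H(u,y)=\sum h_ju_j\bar y_j$, then for $|\rho_j|<1$
$$
\sum_{\gamma\in\Lambda}\chi(\gamma)
\exp\Bigl(-\frac\pi2\sum_jh_j\frac{1+\rho_j}{1-\rho_j}|\gamma_j|^2\Bigr)
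=\prod_j(1-\rho_j)\sum_k\frac{k!\,K_{kk}}{(\pi h)^k}\rho^k .
$$
(ii) If some solution of (\ref{canon}) is non-zero at $u=0$, then $K(0,0)>0$.
\end{lemma}

\begin{proof}
(i) The term of $K$ belonging to $-\gamma$ is
$$
\chi(\gamma)\prod_j\exp\bigl(\pi h_j(u_j\bar y_j-\gamma_j\bar y_j+u_j\bar\gamma_j)-s_j/2\bigr),
\qquad s_j=\pi h_j|\gamma_j|^2 .
$$
The coefficient of $u_j^a\bar y_j^a$ in the $j$-th factor is $(\pi h_j)^a e^{-s_j/2}{\mathcal L}_a(s_j)/a!$, where ${\mathcal L}_a(s)=\sum_b\binom ab(-s)^b/b!$ is the Laguerre polynomial. The assertion follows from
$$
\sum_a{\mathcal L}_a(s)\rho^a=(1-\rho)^{-1}e^{-s\rho/(1-\rho)} .
$$
All sums over $\gamma$ converge locally uniformly, so they can be expanded termwise.

(ii) Normalize the Lebesgue measure by $\int_{\C^g}e^{-\pi H(u,u)}=1$. For a solution $\vartheta$, unfolding gives
$$
\int_{\C^g/\Lambda}\vartheta(u)\overline{K(u,0)}e^{-\pi H(u,u)}
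=\int_{\C^g}\vartheta(u)e^{-\pi H(u,u)}=\vartheta(0).
$$
Thus $K(\cdot,0)\ne0$. Now take $\vartheta=K(\cdot,0)$.
\end{proof}

\section{Admissible Hypersurfaces}

\subsection{Definition}

Assign rational degrees $0<q_i\le1/2$ to $x_1,\dots,x_{2m}$. Let $f\in\C[x]$ be homogeneous of degree one with an isolated critical point. The ring $R=\C[x]/(\partial f)$ has the Poincar\'e polynomial
\begin{equation}\label{poincare}
\prod_i\frac{1-T^{1-q_i}}{1-T^{q_i}} .
\end{equation}
Its degrees lie between $0$ and $\hc=\sum(1-2q_i)$, and are symmetric about $\hc/2$.

\begin{defn}
The polynomial $f$ is admissible if $\hc<2$ and $R_{\hc/2}=0$.
\end{defn}

From now on $f$ is admissible. Then $R$ has a monomial basis $p_1,\dots,p_{2g}$ with
$$
\deg p_j=\hc/2-w_j,\qquad \deg p_{g+j}=\hc/2+w_j,\qquad 0<w_j<1 .
$$
Define $\kappa$ by (\ref{kappa}) and set
$$
F=f+\sum_{\deg x^I<1}\lambda_Ix^I,\qquad
\deg\lambda_I=1-\deg x^I,\qquad
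X_\lambda=\{F=0\}\subset\C^{2m}.
$$
Let $B$ be the affine space of the $\lambda_I$, and let $\lambda_0$ denote the constant term of $F$.

The ring $\C[\lambda,x]/(\partial_xF)$ is free over $\C[\lambda]$ with basis $p_a$. Let $\Delta(\lambda)$ be the determinant of multiplication by $F$ on it, that is, the product of the critical values of $F$. It is homogeneous of degree $2g$ and monic in $\lambda_0$. Set $\Sigma=\{\Delta=0\}$ and $U=B\setminus\Sigma$.

Since $F$ contains an arbitrary linear form, it has $2g$ distinct critical values for general $\lambda$. So $\Delta$ has no multiple factor, and $\Sigma'=\{\Delta=\partial\Delta/\partial\lambda_0=0\}$ has codimension at least two in $B$. At a point of $\Sigma\setminus\Sigma'$ the hypersurface has one node and no other singularity, and $\Delta$ is part of a local coordinate system.

\subsection{Milnor Lattice}\label{sec-milnor}

We use the following standard facts \cite{AGV}. Over $U$ the $X_\lambda$ form a locally trivial fibration. As a base point we take $\lambda^0$, where $F=f-1$, so that $\Lambda=H_{2m-1}(X_{\lambda^0},\Z)$ is the Milnor lattice of $f$. It has a unimodular bilinear form $L$, the Seifert form, and the intersection form is
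$$
E(\gamma,\gamma')=\pm\bigl(L(\gamma,\gamma')-L(\gamma',\gamma)\bigr).
$$
The sign of $E$ is chosen in Lemma \ref{periods}. The monodromy of $f$ has the eigenvalues $e^{\pm2\pi iw_j}$. Therefore $E$ is non-degenerate, and
\begin{equation}\label{pfaff}
D=\prod_j|1-e^{2\pi iw_j}| .
\end{equation}

A general line parallel to the $\lambda_0$-axis meets every component of $\Sigma$, and loops in it around its $2g$ points on $\Sigma$ generate $\pi_1(U)$. They act by
$$
\gamma\mapsto\gamma\pm E(v,\gamma)v,
$$
where the vanishing cycle $v$ satisfies $L(v,v)=\pm1$. Up to sign, the vanishing cycle at any point of $\Sigma\setminus\Sigma'$ is a monodromy image of one of these.

The role of Riemann's constant is played by the semi-character
$$
\chi(\gamma)=(-1)^{L(\gamma,\gamma)} .
$$
Fix a lattice $\tilde\Lambda\supset\Lambda$ on which $E$ is integral and unimodular. It exists by the theory of elementary divisors, and $[\tilde\Lambda:\Lambda]=D$. There are $D$ semi-characters $\tilde\chi$ of $\tilde\Lambda$ which extend $\chi$.

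\begin{lemma}\label{invariant}
The lattice $\tilde\Lambda$ and each $\tilde\chi$ are invariant under $\pi_1(U)$. Every vanishing cycle $v$ satisfies $\chi(v)=-1$.
\end{lemma}

\begin{proof}
Let $v$ belong to one of the above generators, so that $\chi(v)=-1$. For $\gamma\in\tilde\Lambda$ the number $n=\pm E(v,\gamma)$ is an integer. Hence $\gamma+nv\in\tilde\Lambda$, and
$$
\tilde\chi(\gamma+nv)=\tilde\chi(\gamma)(-1)^n(-1)^{n^2}=\tilde\chi(\gamma).
$$
The second assertion follows from the first.
\end{proof}

\subsection{Periods}

For $1\le a\le2g$ consider the multi-valued holomorphic functions on $U$
\begin{equation}\label{period}
P_a(\gamma)=\int_\gamma\operatorname{Res}\frac{p_a\,dx}{F^m}
=\frac1{(m-1)!}\Bigl(-\frac\partial{\partial\lambda_0}\Bigr)^{m-1}
\int_\gamma\frac{p_a\,dx}{dF},
\end{equation}
where $dx=dx_1\wedge\dots\wedge dx_{2m}$. Put $\omega={}^t(P_1,\dots,P_g)$.

\begin{lemma}\label{periods}
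(i) $P_j$ and $P_{g+j}$ are homogeneous of degrees $-w_j$ and $w_j$.

(ii) Near a point of $\Sigma\setminus\Sigma'$, each $P_a(\gamma)$ has the form $A\log\Delta+A'$ with $A,A'$ holomorphic.

(iii) The linear forms $P_1,\dots,P_{2g}$ on $\Lambda\otimes\C$ are independent at every point of $U$.

(iv) For one choice of the sign of $E$, the map $\omega$ satisfies the assumptions of section \ref{sec-theta} at every point of $U$.
\end{lemma}

\begin{proof}
(i) The form $p_a\,dx/F^m$ has degree $\deg p_a+\sum q_i-m=\deg p_a-\hc/2$.

(ii) Near a non-degenerate critical value of a function of $2m$ variables, the last integral in (\ref{period}) has the form $\Delta^{m-1}A\log\Delta+A'$ \cite{AGV}. Differentiate it $m-1$ times.

(iii) The determinant of the period matrix is single-valued, since the monodromy has determinant one. By (ii) it grows at most like a power of $\log\Delta$. So it extends holomorphically over $\Sigma\setminus\Sigma'$, and then to $B$ by Hartogs' theorem. By (i) it has degree zero, hence it is constant.

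The forms $p_a\,dx/df$ give a basis of the cohomology of $f=t$ for $t\ne0$ \cite{AGV,St}. Their periods are multiples of $t^{c_a}$ with $c_a=\deg p_a+\sum q_i-1$, and $\hc<2$ gives $c_a>m-2$. The $(m-1)$-th derivative of $t^{c_a}$ is therefore non-zero, and so is the constant.

(iv) Let $d$ be the least common denominator of the $q_i$, and let $\bar X$ be the closure of $X=X_\lambda$ in ${\mathbb P}(1,dq_1,\dots,dq_{2m})$. Both $\bar X$ and its section at infinity are quasi-smooth hypersurfaces. The latter has even dimension, so it has no rational cohomology in odd degrees. Hence the first map in
$$
H_c^{2m-1}(X,\Q)\to H^{2m-1}(\bar X,\Q)\to H^{2m-1}(X,\Q)
$$
is surjective. The composite is bijective because $E$ is non-degenerate, so both maps are bijective.

By the theorem of Griffiths and Steenbrink \cite{St,Do}, the $(2m-l)$-th step of the Hodge filtration of $H^{2m-1}(\bar X)$ is spanned by the residues of $p\,dx/F^l$ with $\deg p<l-\sum q_i$. As $\sum q_i=m-\hc/2>m-1$, there is no such $p$ for $l<m$. Thus only $H^{m,m-1}$ and $H^{m-1,m}$ occur. By (iii), the forms with numerators $p_1,\dots,p_g$ are a basis of $H^{m,m-1}$. The assertion now follows from the Hodge--Riemann relations.
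\end{proof}

The abelian variety $\C^g/\omega(\Lambda)$ is what we call the intermediate Jacobian of $X_\lambda$.

\subsection{Symplectic Basis of Cohomology}

\begin{prop}\label{second}
There are linear combinations of $P_1,\dots,P_{2g}$ with coefficients in $\C[\lambda]$, homogeneous of degrees $w_1,\dots,w_g$, such that the vector $\eta$ formed by them satisfies (\ref{legendre}).
\end{prop}

\begin{proof}
Take a basis $\gamma_b$ of $\Lambda$. Let $\Pi=(P_a(\gamma_b))$ and $G=\Pi\,(E(\gamma_a,\gamma_b))^{-1}\,{}^t\Pi$. The skew matrix $G$ is single-valued on $U$, and it extends holomorphically to $B$ as in the proof of Lemma \ref{periods} (iii). Its entry $G_{ab}$ is homogeneous of degree $\deg p_a+\deg p_b-\hc$. So $G_{ab}$ is a polynomial, and it is zero for $a,b\le g$. Write
$$
G=\begin{pmatrix}0&G_1\\-{}^tG_1&G_2\end{pmatrix}.
$$
Since $\det\Pi$ is a non-zero constant, $G_1^{-1}$ is polynomial. The vector
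$$
\psi={}^tG_1^{-1}\Bigl({}^t(P_{g+1},\dots,P_{2g})-\tfrac12G_2G_1^{-1}\omega\Bigr)
$$
has components of degrees $w_j$. For the basis $(\omega,\psi)$ the blocks $G_1,G_2$ become $I_g,0$. Hence $\eta=\pm2\pi i\psi$ has the required properties.
\end{proof}

\section{Sigma Function}

\subsection{Definition}

\begin{defn}
For each of the $D$ extensions $\tilde\chi$, let $\tilde\sigma$ be the function (\ref{pre}) formed from $(\tilde\Lambda,E,\omega,\eta,\tilde\chi)$. The sigma function belonging to $\tilde\chi$ is
\begin{equation}\label{sigma}
\sigma(u;\lambda)=\Delta(\lambda)^{-1/8}\,\tilde\sigma(u),
\end{equation}
where a symplectic basis and branches of the roots are chosen near $\lambda^0$.
\end{defn}

Other choices of basis and branches change $\sigma$ by a constant factor. If $D=1$ there is a single sigma function, and it is even or odd because $\chi$ is real.

\subsection{The Series Expansion}

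For a multi-index $k$ we call $|k|=\sum w_jk_j$ the weight of $u^k$.

\begin{theorem}\label{th1}
Let $f$ be admissible.

(i) Each sigma function extends to a holomorphic function on $\C^g\times B$.

(ii) For every $\lambda\in U$, the $D$ sigma functions are a basis of the solutions of (\ref{quasi}).

(iii) The expansion at $u=0$ has the form
$$
\sigma(u;\lambda)=S_f(u)+\sum_{|k|>\kappa}a_k(\lambda)u^k .
$$
Here $S_f(u)=\sigma(u;0)$ is a homogeneous polynomial of weight $\kappa$, possibly zero, and $a_k\in\C[\lambda]$ is homogeneous of degree $|k|-\kappa$.
\end{theorem}

\begin{proof}
(i) Continuation along a loop in $U$ replaces the symplectic basis by its monodromy image. By Lemma \ref{invariant} this is again a basis of $\tilde\Lambda$, and $\tilde\chi$ has the same characteristic $\delta$ in it. By the transformation formula, $\sigma$ is multiplied by a constant. We obtain a character of $H_1(U,\Z)$.

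This group is generated by small loops around points of $\Sigma\setminus\Sigma'$. We show that $\sigma$ is single-valued and holomorphic near every such point. Then the character is trivial, and $\sigma$ extends over $\C^g\times\Sigma'$ by Hartogs' theorem.

Take a polydisc around such a point, with $\Delta$ as one coordinate. Since the symplectic basis affects only a constant factor, we may assume that the vanishing cycle is $v=\ell\fa_1$ with $\ell$ a positive integer. The local monodromy sends $\fb_1$ to $\fb_1\pm\ell^2\fa_1$ and fixes the other basis vectors. So $\omega_1$ and $\eta_1$ are single-valued, and they are holomorphic on the polydisc by Lemma \ref{periods} (ii).

For $n\in\Z^g$ the function $\exp(2\pi i\,{}^tn\tau n)$ is single-valued and bounded, and it has no zero outside $\Delta=0$. It is therefore a unit times a non-negative power of $\Delta$. By the monodromy of $\tau$ the exponent is $\ell^2n_1^2$. Hence
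$$
\tau=\frac{\ell^2\log\Delta}{2\pi i}\operatorname{diag}(1,0,\dots,0)+\tau_0
$$
with $\tau_0$ holomorphic. Now (\ref{inverse}) shows that the single-valued matrix $\omega_1^{-1}$ has at most logarithmic growth. So it is holomorphic, and $\det\omega_1$ is a unit on the polydisc.

It remains to treat $\Delta^{-1/8}\theta[\delta]$. The term of the theta series with index $n\in\Z^g+\delta'$ is $\Delta^{(\ell n_1)^2/2}$ times a holomorphic function. From $e^{2\pi i\ell\delta_1'}=\chi(v)=-1$ we get $\ell n_1=b+\frac12$ with $b\in\Z$. Then
$$
\frac{(\ell n_1)^2}2-\frac18=\frac{b(b+1)}2
$$
is a non-negative integer. So every term of $\Delta^{-1/8}\theta[\delta]$ is holomorphic on the polydisc. The series converges locally uniformly outside $\Delta=0$, and hence everywhere by the maximum principle.

(ii) The $D$ functions are non-zero solutions of (\ref{quasi}). They transform under $\tilde\Lambda$ with distinct semi-characters, so they are linearly independent.

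(iii) Let $s>0$. Under $\lambda_I\mapsto s^{\deg\lambda_I}\lambda_I$ and $u_j\mapsto s^{-w_j}u_j$, the exponential and the theta function in (\ref{pre}) do not change. The factor $\Delta^{-1/8}(\det\omega_1)^{-1/2}$ is multiplied by $s^{-\kappa}$. Hence the coefficient of $u^k$ is an entire function of $\lambda$, homogeneous of degree $|k|-\kappa$. All $\lambda_I$ have positive degree, so this function is a polynomial. It is zero if $|k|<\kappa$ and constant if $|k|=\kappa$.
\end{proof}

\begin{cor}\label{cor1}
For every $\lambda\in U$, every solution of (\ref{quasi}) vanishes at $u=0$ with multiplicity greater than $g/22$.
\end{cor}

\begin{proof}
The second logarithmic derivative of (\ref{poincare}) with respect to $\log T$ at $T=1$ gives the known formula $\sum w_j^2=g\hc/12$ \cite{He}. So $\sum w_j<g/\sqrt6$ and $\kappa>g/22$. Since $w_j<1$, a monomial of weight at least $\kappa$ has ordinary degree at least $\kappa$.
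\end{proof}

\section{The First Term}

\subsection{Statement}

By a simple singularity we mean a quasi-homogeneous normal form of type $A$, $D$ or $E$ in any number of variables. If $h$ is its Coxeter number, then $\hc=1-2/h$. The numbers $\hc/2-\deg p$, for $p$ in a monomial basis of its Jacobian ring, are $\frac12-\frac eh$, where $e$ runs over the exponents. So the sum of two simple singularities in disjoint variables, with an even total number of variables, is admissible exactly when $e/h\ne e'/h'$ for all pairs of exponents.

\begin{theorem}\label{th2}
Let $f$ be admissible and of one of the following forms.

(A) $f=f_1+f_2$, where $f_1,f_2$ are simple singularities in disjoint variables.

(B) $f=x_1^{n_1}+x_2^{n_2}+x_3^{n_3}+x_4^s$ with $1/n_1+1/n_2+1/n_3=1$.

\noindent
Then $S_f\ne0$ for at least one of the $D$ sigma functions. Consequently, for every $\lambda\in U$, the least weight of a monomial occurring in a solution of (\ref{quasi}) is exactly $\kappa$.
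\end{theorem}

When $D=1$, it follows that $\sigma(\cdot;\lambda)$ is the unique solution of (\ref{quasi}) with first term $S_f$. This is the form in which the sigma function is defined in \cite{N1}.

\begin{cor}\label{cor2}
The conclusion of Theorem \ref{th2} holds for all but finitely many admissible polynomials $x_1^{n_1}+x_2^{n_2}+x_3^{n_3}+x_4^{n_4}$.
\end{cor}

\begin{proof}
Let $n_1\le\dots\le n_4$ and $c=1/n_1+1/n_2+1/n_3$. If $c>1$ we are in case (A), and if $c=1$ we are in case (B). If $c<1$ then $c\le41/42$. Since $\hc<2$ means $c+1/n_4>1$, this gives $n_4\le41$.
\end{proof}

In the rest of this section we work at $\lambda^0$ and identify $\Lambda\otimes\R$ with $\C^g$ by $\omega$. Let $\kappa'$ be the least weight of a monomial occurring in a solution of (\ref{quasi}). The same number is obtained from (\ref{canon}). By Theorem \ref{th1} we have $\kappa'\ge\kappa$, and Theorem \ref{th2} is equivalent to $\kappa'=\kappa$.

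\subsection{Normal Form of the Seifert Form}

In both cases $f=f_1+\dots+f_r$ is a sum of simple singularities, with $r=2$ or $r=4$. We choose each $p_j$ as a product of basis monomials $p_{j\nu}$ of the $f_\nu$. The \emph{type} of the index $j$ is the vector $\epsilon_j$ with components
$$
\epsilon_{j\nu}=\tfrac12\hc(f_\nu)-\deg p_{j\nu}\in\bigl(-\tfrac12,\tfrac12\bigr).
$$
Its components add up to $w_j$.

We use the following known facts \cite{AGV,O,Sa}. One has $\Lambda=\bigotimes\Lambda_\nu$ and, up to sign, $L=\bigotimes L_\nu$. We fix the signs so that $L=\bigotimes L_\nu$ and $C_\nu=L_\nu+{}^tL_\nu$ is the positive definite form of the root lattice $\Lambda_\nu$. Let $N_\nu$ be the number of variables of $f_\nu$. Let $M_\nu$ be $(-1)^{N_\nu}$ times the automorphism of $\Lambda$ induced by $x_i\mapsto e^{2\pi iq_i}x_i$ on these variables. It acts only on the factor $\Lambda_\nu$, and $-M_\nu$ is a Coxeter element there. After transposing all Seifert forms if necessary,
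\begin{equation}\label{seifert}
L_\nu(M_\nu x,y)=L_\nu(y,x).
\end{equation}
These conventions do not affect $\chi$. By (\ref{period}), $M_\nu$ multiplies the $j$-th coordinate of $\C^g$ by $e^{-2\pi i\epsilon_{j\nu}}$.

Put
$$
\beta_j=\epsilon_{jr},\qquad \alpha_j=w_j-\beta_j,\qquad w_j'=|\alpha_j-\beta_j| .
$$
The degrees in the Jacobian ring of $f_r$ are symmetric, so admissibility gives $w_j'>0$. Moreover
\begin{equation}\label{angles}
w_j+w_j'=2\max(\alpha_j,\beta_j)\le1 .
\end{equation}
This inequality is the place where (A) or (B) is needed. Equality holds exactly when $\alpha_j=1/2$, and we call such an index \emph{degenerate}. There are none in case (A). In case (B) they belong to the monomials $1,x_4,\dots,x_4^{s-2}$, so that
\begin{equation}\label{degsum}
\sum_{j\ \mathrm{degenerate}}\bigl(w_j-\tfrac12\bigr)=0 .
\end{equation}

\begin{lemma}\label{normal}
After a linear change among the coordinates of each type,
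$$
L(x,y)=\sum_j\re\bigl(e^{\pi iw_j}x_j\bar y_j\bigr),\qquad
H(x,y)=2\sum_j\sin(\pi w_j)\,x_j\bar y_j,
$$
$$
L(M_rx,x)=\sum_j\cos(\pi w_j')|x_j|^2 .
$$
\end{lemma}

\begin{proof}
The positive form $C=\bigotimes C_\nu$ is invariant under all $M_\nu$. No type is the negative of a type, since $w_j>0$. Hence $C$ is the real part of a Hermitian form, and coordinates of different types are orthogonal. We can therefore arrange that
$$
C(x,y)=\sum_j\Bigl(\prod_\nu2\cos\pi\epsilon_{j\nu}\Bigr)\re(x_j\bar y_j).
$$
By (\ref{seifert}), $L(x,y)=C(\prod_\nu(1+M_\nu)^{-1}x,y)$. Together with
$$
(1+e^{-2\pi i\epsilon})^{-1}=\frac{e^{\pi i\epsilon}}{2\cos\pi\epsilon}
$$
this gives the two formulas for $L$. The stated Hermitian form is positive and has imaginary part $\pm(L-{}^tL)$, so it equals $H$.
\end{proof}

This change of coordinates preserves weights, so it does not affect $\kappa'$.

\subsection{Theta Series of the Milnor Lattice}

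For $z_1,\dots,z_g$ in the upper half plane define
\begin{equation}\label{Theta}
\Theta(z)=\sum_{\gamma\in\Lambda}\exp\Bigl(\pi i\sum_jz_j|\gamma_j|^2\Bigr).
\end{equation}
For a type $\epsilon$ let $\epsilon^*=\pm(\epsilon_1,\dots,\epsilon_{r-1},-\epsilon_r)$, with the sign which makes the sum of the components positive. This is an involution on the set of types, and it interchanges $w$ and $w'$. If $z_j=z_\epsilon$ depends only on the type $\epsilon$ of $j$, we put $z^*_\epsilon=z_{\epsilon^*}$.

\begin{prop}\label{properties}
(i) $\overline{\Theta(z)}=\Theta(-\bar z)$, and $\Theta(-1/z_1,\dots,-1/z_g)=\Theta(z)\prod_j(z_j/i)$.

(ii) $\Theta(z)$ is real if $\re z_j=\cos\pi w_j$ for all $j$, and also if $\re z_j=-\cos\pi w_j'$ for all $j$.

(iii) If $z_j$ depends only on the type of $j$, then $\Theta(z^*)=\Theta(z)$.

(iv) In the variables $\rho_j=(z_j-e^{\pi iw_j})/(z_j-e^{-\pi iw_j})$, the Taylor series of $\Theta$ contains only monomials $\rho^k$ with $|k|\ge\kappa'$.
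\end{prop}

\begin{proof}
(i) The first formula is clear. Since $L$ is unimodular, Lemma \ref{normal} shows that the dual of $\Lambda$ for the inner product $\sum\re(x_j\bar y_j)$ is $\operatorname{diag}(e^{\pi iw_j})\Lambda$. So $\Lambda$ has covolume one, and its dual has the same series (\ref{Theta}). The second formula is now Poisson's summation formula.

(ii) The numbers $L(\gamma,\gamma)$ and $L(M_r\gamma,\gamma)$ are integers, so every term of (\ref{Theta}) is real.

(iii) A Coxeter element is conjugate to its inverse in the Weyl group. So $\Lambda$ has an automorphism which preserves $C$, commutes with $M_1,\dots,M_{r-1}$ and conjugates $M_r$ to $M_r^{-1}$. It maps the coordinate subspace of type $\epsilon$ to that of type $\epsilon^*$. On these two subspaces $C(x,x)$ is the same multiple of $\sum|x_j|^2$. Applying the automorphism to the index of summation gives the assertion.

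(iv) We have
$$
z_j=\cos\pi w_j+i\sin(\pi w_j)\,\frac{1+\rho_j}{1-\rho_j}.
$$
By Lemma \ref{normal}, $\Theta$ is then the left hand side of Lemma \ref{kernel} (i). As $K(u,y)$ satisfies (\ref{canon}) for every $y$, we have $K_{kk}=0$ for $|k|<\kappa'$.
\end{proof}

\subsection{Triangle Maps}

Let $j$ be non-degenerate. By (\ref{angles}),
$$
T_j=\{z\mid \im z>0,\ |z|>1,\ -\cos\pi w_j'<\re z<\cos\pi w_j\}
$$
is a hyperbolic triangle. Its vertices are $-e^{-\pi iw_j'}$, $e^{\pi iw_j}$, $\infty$, with the angles $\pi w_j'$, $\pi w_j$, $0$. Let $z_j(t)$ be the conformal map of $\im t>0$ onto $T_j$ which sends $0,1,\infty$ to these vertices in this order. It continues analytically across $\R\setminus\{0,1\}$. We write $\dot z_j=dz_j/dt$. The standard behaviour at the vertices \cite{Ne} is
\begin{align}
&\rho_j=O(|t-1|^{w_j}),\quad \dot z_j=O(|t-1|^{w_j-1})&&(t\to1),\label{at1}\\
&\im z_j\to\infty,\quad t\dot z_j\to\frac i\pi(\cos\pi w_j+\cos\pi w_j')\ne0&&(t\to\infty).\label{atinf}
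\end{align}
For degenerate $j$ the two finite vertices coincide, and we let $z_j(t)=e^{\pi iw_j}$ be constant.

\begin{lemma}\label{cusp}
As $t\to\infty$, $\Theta(z(t))$ tends to a positive number. In case (A) this number is $1$.
\end{lemma}

\begin{proof}
Let $V_0$ be the coordinate subspace of the degenerate indices, and let $\Lambda_0=\Lambda\cap V_0$. By dominated convergence the limit is
\begin{equation}\label{limit}
\sum_{\gamma\in\Lambda_0}\chi(\gamma)e^{-\frac\pi2H(\gamma,\gamma)} .
\end{equation}
In case (A) we have $\Lambda_0=0$.

In case (B), $V_0$ is the kernel of $M_1M_2M_3+1$ and has complex dimension $s-1$. So $\Lambda_0=N\otimes\Lambda_4$ is a lattice in $V_0$, where $N$ has rank two and
$$
\Lambda_4=\Bigl\{a\in\Z^s\Bigm|\sum a_l=0\Bigr\}.
$$
The sum (\ref{limit}) is the value $K(0,0)$ for $V_0/\Lambda_0$. By Lemma \ref{kernel} (ii) it suffices to find a solution of (\ref{canon}) on $V_0$ which is non-zero at the origin.

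Choose $\nu\le3$ with $n_\nu>2$. Then $M_\nu$ acts on $V_0$ by a non-real scalar, so the complex structure of $V_0$ comes from one on $N\otimes\R$. In this way $V_0$ is the hyperplane $\sum y_l=0$ in $(N\otimes\R)^s\cong\C^s$.

By (\ref{seifert}) the form $L_1\otimes L_2\otimes L_3$ is skew on $N$. It is non-zero there by Lemma \ref{normal}, so it is $dE_1$ with $d$ a positive integer and $E_1$ unimodular. On $\Lambda_0$ we get
$$
L-{}^tL=dE_1\otimes C_4,\qquad
\chi(e_1\otimes a+e_2\otimes b)=(-1)^{d\sum a_lb_l},
$$
where $e_1,e_2$ is a basis of $N$. Let $\vartheta$ be the solution of (\ref{canon}) for the principal polarization $H_1$ of $(N\otimes\R)/N$ and the semi-character $ae_1+be_2\mapsto(-1)^{ab}$. Take $c$ with $\vartheta(c)\ne0$. Then $\prod_l\vartheta(y_l+c)^d$ satisfies (\ref{canon}) on $V_0$, because the extra factor $\exp(\pi dH_1(c,\sum_l\gamma_l))$ equals one for $\gamma\in\Lambda_0$. It is non-zero at the origin.
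\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\prod'$ denote a product over the non-degenerate indices. On $\im t>0$ consider
$$
\Phi(t)=\Theta(z(t))^4\,{\prod_j}'\;t(t-1)\dot z_j(t)^2 .
$$

We first show that $\Phi$ is real on $\R\setminus\{0,1\}$. For $t>1$ and for $t<0$, the value $\Theta(z(t))$ is real by Proposition \ref{properties} (ii), and each $\dot z_j$ is purely imaginary. For $0<t<1$ we have $|z_j|=1$, that is, $-\bar z_j=-1/z_j$. Proposition \ref{properties} (i) and (\ref{degsum}) give $\bar\Theta=\Theta\prod'(z_j/i)$. Hence
$$
\Theta^2\,{\prod_j}'\dot z_j=|\Theta|^2\,{\prod_j}'\,\frac{i\dot z_j}{z_j}
$$
is real. By reflection, $\Phi$ extends to a holomorphic function on $\C\setminus\{0,1\}$.

By Proposition \ref{properties} (iv) and (\ref{at1}), $\Theta(z(t))=O(|t-1|^{\kappa'})$ as $t\to1$. By (\ref{degsum}) and (\ref{kappa}), the sum of $2w_j-1$ over the non-degenerate indices is $-4\kappa$. Therefore
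\begin{equation}\label{estimate}
\Phi(t)=O\bigl(|t-1|^{4(\kappa'-\kappa)}\bigr)\qquad(t\to1).
\end{equation}
Since $\kappa'\ge\kappa$, the function $\Phi$ is bounded near $t=1$.

The triangles of types $\epsilon$ and $\epsilon^*$ are mirror images, so $z_{\epsilon^*}(1-\bar t)=-\overline{z_\epsilon(t)}$. The same relation holds for the degenerate types. The types $\epsilon$ and $\epsilon^*$ occur equally often, and Proposition \ref{properties} (i), (iii) give $|\Phi(1-\bar t)|=|\Phi(t)|$. Thus $\Phi$ is also bounded near $t=0$.

Finally, $\Phi$ has a finite non-zero limit at $\infty$ by (\ref{atinf}) and Lemma \ref{cusp}. By Liouville's theorem $\Phi$ is a non-zero constant. Now (\ref{estimate}) forces $\kappa'=\kappa$.
\end{proof}

\subsection{Product Formula}

\begin{theorem}\label{th3}
In case (A), let $h,h'$ be the Coxeter numbers of $f_1,f_2$. For $0<x<1$,
$$
\Theta\bigl(z(1/x)\bigr)=(1-x)^\kappa
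\prod{}_2F_1\Bigl(\frac eh,\frac{e'}{h'};1;x\Bigr).
$$
The product is over the $g$ pairs of exponents with $e/h+e'/h'<1$, counted with multiplicity.
\end{theorem}

\begin{proof}
These pairs are $(a_j,b_j)=(\frac12-\alpha_j,\frac12-\beta_j)$, and we have $w_j=1-a_j-b_j$ and $w_j'=|a_j-b_j|$. By Schwarz's theory \cite{Ne}, $z_j(1/x)$ is a quotient of two solutions of the hypergeometric equation with parameters $(a_j,b_j,1)$. Since $z_j\to\infty$ as $x\to0$, the denominator is a multiple of ${}_2F_1(a_j,b_j;1;x)$. The Wronskian is a multiple of $x^{-1}(1-x)^{w_j-1}$. With $t=1/x$ this gives
$$
t(t-1)\dot z_j^2=\mathrm{const}\cdot(1-x)^{2w_j-1}\,{}_2F_1(a_j,b_j;1;x)^{-4}.
$$
As $\Phi$ is constant, the two sides of the formula are proportional. Both tend to $1$ as $x\to0$.
\end{proof}

\subsection{Example: The Pairs $({\mathfrak g},A_{s-1})$}

Let $f_1(x_1,x_2,x_3)$ be the simple singularity of a simply laced Lie algebra ${\mathfrak g}$, and let $f=f_1+x_4^s$ with $s\ge2$ prime to $h$. Then $f$ is admissible, and $2g=(s-1)\operatorname{rank}{\mathfrak g}$. No $e^{2\pi iw_j}$ has prime power order, so the factors in (\ref{pfaff}) are units and $D=1$.

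For $0<a<1$ we have
$$
\sum_{l=1}^{s-1}\Bigl|a-\frac ls\Bigr|=\frac{s-1}2-sa(1-a)+\frac{\{sa\}(1-\{sa\})}s,
$$
where $\{\ \}$ is the fractional part. Summing over $a=e/h$ gives $2\sum w_j$. Multiplication by $s$ permutes the exponents modulo $h$, and $\sum a(1-a)=\dim{\mathfrak g}/6h$. Hence
$$
hs\,\kappa=\frac{(s^2-1)\dim{\mathfrak g}}{24}.
$$
For instance, $x_1^2+x_2^3+x_3^3+x_4^5$ belongs to $(D_4,A_4)$. Here $g=8$, the numbers $30w_j$ are $1,3,3,7,9,9,13,19$, and the first term has weight $28$ in these units.

For ${\mathfrak g}={\mathfrak{sl}}_n$ we obtain $(n^2-1)(s^2-1)/24$. The same numbers $w_j$ and $\kappa$ belong to $f=y^n-x^s$. In that case the only monodromy invariant semi-character is $\chi$, so it is the one given by Riemann's constant. Thus (\ref{sigma}) is the sigma function of \cite{N1}, up to a constant and the choice of differentials of the second kind, and $S_f$ is a multiple of the Schur function.

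\subsection{Example: The Pair $(E_6,E_8)$}

Let $f=x_1^3+x_2^4+x_3^3+x_4^5$. Then $g=24$, and the numbers $60w_j$ are
$$
1,2,3,3,6,6,9,9,11,13,14,17,18,18,21,21,23,26,29,33,33,38,41,53 .
$$
Again $D=1$. Their sum is $448$, so $60\kappa=360-224=136$. With these weights, the theta divisor of every non-singular threefold of the family has weighted multiplicity $136$ at the origin. Its weighted tangent cone is the same hypersurface $S_f=0$ for all members.

\section{Concluding Remarks}

Polynomiality of the Taylor coefficients has been proved for all admissible hypersurfaces, and the non-vanishing of the first term in the cases (A) and (B). Three points remain open.

First, we do not know whether $S_f\ne0$ for every admissible $f$. For $x_1^2+x_2^3+x_3^7+x_4^{11}$ the inequality (\ref{angles}) fails for some indices, and only Theorem \ref{th1} applies.

Second, for $(n,s)$-curves the Taylor coefficients lie in $\Q[\lambda]$ \cite{N1}. Here they are only shown to lie in $\C[\lambda]$.

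Third, we have determined the weight of $S_f$, but we have no closed formula for it like the determinant for a Schur function. For the pairs $({\mathfrak g},A_{s-1})$ we expect a polynomial tau function of the Drinfeld--Sokolov hierarchy of ${\mathfrak g}$. For a pair such as $(E_6,E_8)$ we do not know a candidate.

\end{document}
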